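\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zt}{{\mathbb{Z}_2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MA}{\mathcal{M}(\A)}
\newcommand{\CA}{\mathcal{C}(\A)}
\newcommand{\Line}{\mathit{Line}}
\newcommand{\LA}{\Line(\A)}
\newcommand{\PA}{P(\A)}
\newcommand{\IA}{\mathcal{I}_{\A}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Real arrangements, square roots, and K-theory}
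\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Complex conjugation acts on the complement of a complexified real hyperplane
arrangement, and Proudfoot found a presentation for the subring of the
equivariant KO-ring generated by line bundles. We give a short, elementary
proof of his theorem. The line bundles are spanned by square roots of
functions, and the hardest relation factors into linear terms, so that it holds
for the same reason as the easier ones. The argument also yields his description
of this ring by restriction to the chambers, and extends it from simple
arrangements to all arrangements.
\end{quote}
}

\section{Introduction}

Let $\A$ be a finite set of affine hyperplanes in $\R^d$, and let
$\MA\subseteq\C^d$ be the complement of their complexifications. By a theorem of
Orlik and Solomon \cite{OS}, the cohomology ring of $\MA$ can be read off from
the way in which the hyperplanes meet. Since $\A$ is real, $\Zt$ acts on $\MA$
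by conjugation, fixing the union $\CA$ of the chambers, and equivariant
invariants also involve the way in which the half-spaces meet. Proudfoot
computed two such invariants: the mod $2$ equivariant cohomology ring
\cite{Pr1}, and the subring $\LA\subseteq KO_{\Zt}(\MA)$ generated by line
bundles \cite{Pr2}. He presented $\LA$ by five families of relations
\cite[Theorem 3.10]{Pr2} and, for simple arrangements, identified it with a ring
of functions on the set of chambers \cite[Proposition 4.5]{Pr2}.

We reprove both statements (Theorem \ref{main} and Corollary \ref{simple}). The
original proof of the presentation, which is the only one that we know of, is
mostly concerned with the fifth family of relations. It reduces to a generic
arrangement, passes to a decone, compares line bundles by means of the
equivariant cohomology computed in \cite{Pr1}, and ends with an expansion that
depends on the parity of the dimension. We replace these steps with one
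observation: modulo the third family, a relation in the fifth family is a
product of linear forms (Lemma \ref{factor}). The third, fourth, and fifth
families then all express the fact that an explicit sum of line bundles has a
nowhere vanishing section. To show that there are no further relations, we take
alternating sums over chambers (Lemma \ref{flag}). This avoids the
Orlik--Solomon algebra and the enumeration of chambers. The same sums give the
second description, for every arrangement, without the exact sequences and the
induction of \cite[\S4]{Pr2}. Apart from linear algebra and general position, we
use only the first properties of vector bundles.

Several ingredients have earlier sources. From \cite{Pr2} we keep the principle
behind Lemma \ref{vanish}, the treatment of the first four families, the idea of
dividing by one of the defining equations, and the use of restriction to the
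chambers. Lemma \ref{factor} is a commutative analogue of the familiar
factorization $\partial e_S=\pm\prod_{i\neq j}(e_i-e_j)$ of an Orlik--Solomon
relation. Its closest relative is in Milnor--Witt motivic cohomology, where Peng
\cite[\S4]{Pe}, building on Chatzistamatiou \cite{Ch}, obtains circuit relations
by expanding a product of symbols of ratios. Our bundle $L_f$ is the counterpart
of the rank one quadratic form $\langle f\rangle$; compare
\cite[Theorem 2.2]{KSW}. The monomial basis and the alternating sums along flags
go back to Varchenko and Gelfand \cite{VG}. Leading terms are used as in Lemma
\ref{span} by Dorpalen-Barry \cite{DB} (see also \cite{DPW}), and the pairing of
nbc-sets with flags is a real version of the iterated residues of \cite{Sz,CF}.
None of these results is assumed below.

\section{Equivariant line bundles}

Let $X$ be a metrizable space with an involution $z\mapsto\bar z$. We write
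$KO_{\Zt}(X)$ for the Grothendieck ring of equivariant real vector bundles on
$X$, and $\Line(X)$ for the subring generated by line bundles. Let $N$ be the
product line bundle with the sign action, and put $x=1-N$. For a point we obtain
the ring
$$R=\Z[x]/x(2-x),$$
which has additive basis $1,x$, and in which $x^k=2^{k-1}x$ for $k\geq1$.

By a {\em unit} we mean a continuous function $f:X\to\C^*$ with
$f(\bar z)=\overline{f(z)}$. For a unit $f$, let $L_f\subseteq X\times\C$ be the
real line bundle with fiber $\R\sqrt{f(z)}$ over $z$, on which $\Zt$ acts by
$(z,v)\mapsto(\bar z,\bar v)$. Then $L_1=1$ and $L_{-1}=N$, and
$$L_fL_g=L_{fg},\qquad L_f^2=1,\qquad L_f+L_{-f}=1+N.$$
Indeed, the first isomorphism is multiplication in $\C$, the bundle $L_{f^2}$ is
trivialized by the equivariant section $f$, and $L_f$ and $L_{-f}$ are
perpendicular in $X\times\C$. Put
$$\eta(f)=1-L_{-f},$$
so that $\eta(1)=x$. The rules above give
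\begin{align}
\eta(f)\big(2-\eta(f)\big)&=0,\label{square}\\
x-\eta(f)&=\eta(-f),\label{minus}\\
\eta(f)+\eta(g)-x&=L_g-L_{-f}=L_g\,\eta(f/g).\label{ratio}
\end{align}

\begin{lemma}\label{vanish}
If there is no point of $X$ at which the units $f_1,\ldots,f_r$ are all real and
positive, then $\eta(f_1)\cdots\eta(f_r)=0$.
\end{lemma}

\begin{proof}
We have $(1-w)^2=-w\,|1-w|^2$ whenever $|w|=1$. Hence $1-f_i/|f_i|$ is an
equivariant section of $L_{-f_i}$, and it vanishes exactly where $f_i$ is real
and positive. These sections make up a nowhere vanishing section of
$E=\bigoplus L_{-f_i}$. Taking its orthogonal complement, we write
$E=1\oplus E'$, and then
$$\prod_i(1-L_{-f_i})=\sum_k(-1)^k\Lambda^kE
=\sum_k(-1)^k\big(\Lambda^kE'+\Lambda^{k-1}E'\big)=0.\qedhere$$
\end{proof}

\section{The presentation of \boldmath$\LA$}

Write $\A=\{H_1,\ldots,H_n\}$, choose a real affine equation $\omega_i$ for
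$H_i$, and let $H_i^\pm=\{p\in\R^d\mid\pm\omega_i(p)>0\}$. Each $\omega_i$
defines a unit on $\MA$, and we put
$$\eta_i=\eta(\omega_i)\in\LA=\Line\big(\MA\big).$$
These are the classes of \cite{Pr2}, since $L_{-\omega_i}$ is pulled back along
$\omega_i$ from the M\"obius bundle on $\C^*$ with the trivial action over
$\R^-$ and the sign action over $\R^+$. Restriction to a chamber $C$, which is
convex, gives a homomorphism $h_C:\LA\to R$ with
\begin{equation}\label{restrict}
h_C(\eta_i)=x\ \text{ if }C\subseteq H_i^+,\qquad
h_C(\eta_i)=0\ \text{ if }C\subseteq H_i^-.
\end{equation}
Together these maps form $h:\LA\to\Line\big(\CA\big)=\bigoplus_CR$.

\begin{lemma}\label{generate}
The classes $\eta_1,\ldots,\eta_n,x$ generate the ring $\LA$.
\end{lemma}

\begin{proof}
By general position, $\MA$ is connected and its first homology is generated by
small loops $\gamma_1,\ldots,\gamma_n$ around the $n$ complex hyperplanes. The
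function $\sqrt{-\omega_i}$ changes sign along $\gamma_j$ only for $j=i$. So any
equivariant line bundle, after tensoring with some of the bundles
$L_{-\omega_i}=1-\eta_i$, has trivial monodromy. It then has a section $s$ of
length one for an invariant metric. The involution takes $s(z)$ to
$\pm s(\bar z)$, and the sign is constant by connectedness, so the bundle is $1$
or $N=1-x$.
\end{proof}

Say that a signed set $S=S^+\sqcup S^-\subseteq\{1,\ldots,n\}$ is
{\em infeasible} if
$\bigcap_{i\in S^+}H_i^+\cap\bigcap_{i\in S^-}H_i^-=\varnothing$. For any set
$A$ of indices, write $H_A=\bigcap_{i\in A}H_i$, with $H_\varnothing=\R^d$.

\begin{definition}[\cite{Pr2}]\label{pres}
Let $\PA=\Z[e_1,\ldots,e_n,x]/\IA$, where the ideal $\IA$ has the following
generators:
\begin{enumerate}
\item[1)] $x(2-x)$;
\item[2)] $e_i(2-e_i)$, for each $i$;
\item[3)] $e_i(e_i-x)$, for each $i$;
\item[4)] $\displaystyle\prod_{i\in S^+}e_i\prod_{i\in S^-}(e_i-x)$, for each
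infeasible $S$;
\item[5)] $\displaystyle x^{-1}\Big(\prod_{i\in S^+}e_i\prod_{i\in S^-}(e_i-x)
-\prod_{i\in S^+}(e_i-x)\prod_{i\in S^-}e_i\Big)$, for each infeasible $S$ such
that $H_S$ is nonempty of codimension less than $|S|$.
\end{enumerate}
\end{definition}

Given a signed set $S$, put $u_i=e_i$ for $i\in S^+$ and $u_i=x-e_i$ for
$i\in S^-$. Up to sign, the generators 4) and 5) are
$$\prod_{i\in S}u_i\qquad\text{and}\qquad
\rho_S=x^{-1}\Big(\prod_{i\in S}u_i-\prod_{i\in S}(u_i-x)\Big).$$

\begin{lemma}\label{factor}
For any $j\in S$, we have
$$\rho_S\equiv\prod_{i\in S\smallsetminus\{j\}}(u_i+u_j-x)\pmod{e_j(e_j-x)}.$$
\end{lemma}

\begin{proof}
Regard the two sides as polynomials in $u_j$. At $u_j=0$ both equal
$\prod_{i\neq j}(u_i-x)$, and at $u_j=x$ both equal $\prod_{i\neq j}u_i$. Their
difference is therefore divisible by $u_j(u_j-x)=e_j(e_j-x)$.
\end{proof}

\begin{example}
For three lines in the plane with $\omega_1+\omega_2+\omega_3=0$, and
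$S=S^+=\{1,2,3\}$, the lemma replaces
$e_1e_2+e_1e_3+e_2e_3-x(e_1+e_2+e_3)+x^2$ with $(e_1+e_2-x)(e_1+e_3-x)$.
\end{example}

\begin{definition}
A set $A\subseteq\{1,\ldots,n\}$ is an {\em nbc-set} if $H_A\neq\varnothing$ and
there is no index $j$ for which $H_j$ contains $H_{\{i\in A\,\mid\, i>j\}}$.
(This is the usual ``no broken circuit'' condition, in the form that we need.)
\end{definition}

Write $e_A=\prod_{i\in A}e_i$ and $\eta_A=\prod_{i\in A}\eta_i$, and order
monomials lexicographically with $e_n>\cdots>e_1>x$.

\begin{lemma}\label{span}
The group $\PA$ is spanned by $x$ and the monomials $e_A$ for nbc-sets $A$.
\end{lemma}

\begin{proof}
Since the order is a well-ordering, it suffices to show that every other
monomial is divisible by the leading monomial of an element of $\IA$ with
leading coefficient $\pm1$. The first three families provide $x^2$, $e_i^2$, and
$xe_i$, the last from the sum of 2) and 3). This leaves the monomials $e_A$ for
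which $A$ is not an nbc-set.

If $H_A=\varnothing$, there is a relation $\sum_{i\in A}c_i\omega_i=-1$. The
signed set with $S^\pm=\{i\mid\pm c_i>0\}$ is infeasible, and the leading
monomial $e_S$ of 4) divides $e_A$.

Otherwise, some $\omega_j$ vanishes on the nonempty space $H_T$, where
$T=\{i\in A\mid i>j\}$. Then there is a relation
$\sum_{i\in T\cup\{j\}}c_i\omega_i=0$ with $c_j=1$. Its signs define an
infeasible set $S$ with least element $j$, and $H_S\supseteq H_T$ is nonempty of
codimension less than $|S|$. So the product in Lemma \ref{factor} lies in $\IA$,
and its leading monomial $e_{S\smallsetminus\{j\}}$ divides $e_A$.
\end{proof}

To tell these monomials apart, we attach $2^k$ chambers to each nonempty nbc-set
$A=\{a_1<\cdots<a_k\}$. Consider the flag
$$H_A=F_0\subseteq F_1\subseteq\cdots\subseteq F_k=\R^d,\qquad
F_m=H_{\{a_{m+1},\ldots,a_k\}},$$
and let $m(j)$ be the least $m$ with $F_m\not\subseteq H_j$. The nbc condition
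says that $m(j)\leq|\{i\in A\mid i\leq j\}|$. Since $F_{m-1}\subseteq H_{a_m}$,
it follows that for $1\leq m\leq k$,
\begin{equation}\label{levels}
m(a_m)=m,\qquad\text{and}\qquad m(j)=m\ \Longrightarrow\ j\geq a_m.
\end{equation}
For $0\leq m\leq k$, choose a point $p_m\in F_m$ that lies on only those $H_j$
which contain $F_m$. Given $s\in\{\pm1\}^k$, put $s_0=1$ and
$$p(s)=p_0+\sum_{m=1}^ks_mt^m(p_m-p_0).$$
As a polynomial in $t$, the value $\omega_j(p(s))$ has lowest term
$s_mt^m\omega_j(p_m)$, where $m=m(j)$. So for small $t>0$ the point $p(s)$ lies
in a chamber $C(s)$, and {\em the side of $H_j$ containing $C(s)$ depends only
on $s_{m(j)}$, and changes when this sign changes}. For $\mu\in\bigoplus_CR$,
define
$$\partial_A\mu=\sum_{s\in\{\pm1\}^k}s_1\cdots s_k\,\mu_{C(s)}\in R.$$
Note that $\partial_A$ kills constant tuples, such as $h(x)$.

\begin{lemma}\label{flag}
We have $\partial_Ah(\eta_A)=\pm x^{|A|}$. For any set $B$, we have
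$\partial_Ah(\eta_B)=0$ unless $|B|\geq|A|$ and $e_B\geq e_A$.
\end{lemma}

\begin{proof}
By \eqref{levels}, exactly one $s$ puts $C(s)$ on the positive side of every
$H_{a_m}$, so the first claim follows from \eqref{restrict}. If some
$m\in\{1,\ldots,k\}$ is not of the form $m(b)$ with $b\in B$, then
$h_{C(s)}(\eta_B)$ is independent of $s_m$, and the terms of
$\partial_Ah(\eta_B)$ cancel in pairs. Otherwise, \eqref{levels} gives distinct
$b_1,\ldots,b_k\in B$ with $b_m\geq a_m$, whence $|B|\geq k$ and $e_B\geq e_A$.
\end{proof}

\begin{theorem}[Proudfoot]\label{main}
Sending $e_i$ to $\eta_i$ and $x$ to $x$ defines an isomorphism $\PA\to\LA$.
Moreover, $h$ is injective, and $x$ together with the classes $\eta_A$ for
nbc-sets $A$ is an additive basis of $\LA$.
\end{theorem}

\begin{proof}
We first check the relations. Families 1) and 2) are instances of
\eqref{square}. By \eqref{minus}, the generator 3) maps to
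$-\eta(\omega_i)\eta(-\omega_i)$, which is zero by Lemma \ref{vanish}.

Now let $S$ be infeasible, and put $f_i=\pm\omega_i$ for $i\in S^\pm$. Then
$u_i$ maps to $\eta(f_i)$ by \eqref{minus}, and the $f_i$ are not all positive
at any point of $\R^d$. If they were all real and positive at $z\in\MA$, they
would be positive at $\Re z$. Hence Lemma \ref{vanish} gives
$\prod\eta(f_i)=0$, which is 4).

For 5), place the origin in $H_S$, so that the $f_i$ are linear, and pick
$j\in S$. By Lemma \ref{factor} and \eqref{ratio}, the polynomial $\rho_S$ maps
to
$$\prod_{i\in S\smallsetminus\{j\}}L_{f_j}\,\eta(f_i/f_j).$$
If the ratios $f_i/f_j$ were all real and positive at $z$, then every $f_i$,
including $f_j$, would be positive at $\Re\big(z/f_j(z)\big)$. So this product
also vanishes by Lemma \ref{vanish}.

We therefore have a homomorphism $\phi:\PA\to\LA$, which is surjective by Lemma
\ref{generate}. In view of Lemma \ref{span}, it remains to show that if
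$q=cx+\sum c_A\eta_A$ is an integer combination indexed by nbc-sets and
$h(q)=0$, then all of the coefficients vanish. Suppose that $c_A\neq0$ for some
nonempty $A$, and take such an $A$ with $e_A$ largest. Lemma \ref{flag} gives
$\partial_Ah(q)=\pm c_Ax^{|A|}\neq0$, a contradiction. Thus each component of
$h(q)$ is $cx+c_\varnothing\in R$, and $c=c_\varnothing=0$.
\end{proof}

\section{The image of \boldmath$\LA$ in \boldmath$\Line(\CA)$}

Theorem \ref{main} identifies $\LA$ with its image under $h$, which the sums
$\partial_A$ also determine. Fix any choice of the points $p_m$ for each
nonempty nbc-set.

\begin{proposition}\label{image}
For any arrangement $\A$, a tuple $\mu\in\bigoplus_CR$ lies in the image of $h$
if and only if its components are all congruent modulo $x$ and
$\partial_A\mu\in\langle x^{|A|}\rangle=\Z x^{|A|}$ for every nonempty nbc-set
$A$.
\end{proposition}

\begin{proof}
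The conditions hold for $h(x)$, and they hold for $h(\eta_B)$ by
\eqref{restrict} and Lemma \ref{flag}. So they hold on the image of $h$.

Conversely, suppose that $\mu$ satisfies them. For a chamber $C$, the class
$$x\prod_{C\subseteq H_i^+}\eta_i\prod_{C\subseteq H_i^-}(x-\eta_i)$$
restricts to $x^{n+1}=2^nx$ on $C$ and to zero on the other chambers. By the
first condition, $2^n\mu$ is then in the image of $h$. We may thus write
$\mu=c\,h(x)+\sum c_Ah(\eta_A)$, summed over nbc-sets, with rational
coefficients. After subtracting an element of the image, we may assume that the
coefficients lie in $[0,1)$. If $c_A\neq0$ for some nonempty $A$, take such an
$A$ with $e_A$ largest. Then $\partial_A\mu=\pm c_Ax^{|A|}\notin\Z x^{|A|}$, a
contradiction. So each component of $\mu$ is $cx+c_\varnothing$. As this lies in
$R$, we get $\mu=0$.
\end{proof}

Now suppose that $\A$ is {\em simple}, meaning that every nonempty $H_A$ has
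codimension $|A|$. For a relatively open face $F$ of the decomposition of $\R^d$
by $\A$, let $\mathfrak C_F$ be the set of chambers whose closures contain $F$.
Choose signs $\epsilon_F(C)=\pm1$ for $C\in\mathfrak C_F$ that are opposite on
adjacent chambers. Following \cite{Pr2}, put
$$B(\A)=\Big\{\mu\in\bigoplus_CR\ \Big|\
\sum_{C\in\mathfrak C_F}\epsilon_F(C)\mu_C\in\langle x^{\codim F}\rangle
\text{ for every face }F\Big\}.$$

\begin{corollary}[Proudfoot]\label{simple}
If $\A$ is simple, then $h$ is an isomorphism from $\LA$ onto $B(\A)$.
\end{corollary}

\begin{proof}
By simplicity, every $A$ with $H_A\neq\varnothing$ is an nbc-set, and no $H_j$
with $j\notin A$ contains $H_A$. The permitted choices of $p_0$ for $A$ are
therefore the points of the faces $F$ with $\{i\mid F\subseteq H_i\}=A$, and
these faces have codimension $|A|$. For $p_0\in F$, the chambers $C(s)$ are the
$2^{|A|}$ elements of $\mathfrak C_F$, and changing $s_m$ crosses $H_{a_m}$
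alone. Hence
$$\partial_A\mu=\pm\sum_{C\in\mathfrak C_F}\epsilon_F(C)\mu_C.$$
Since Proposition \ref{image} holds for every choice of $p_0$, and faces of
codimension zero impose no condition, the image of $h$ lies in $B(\A)$.
Conversely, if $\mu\in B(\A)$, then $\partial_A\mu\in\langle x^{|A|}\rangle$ for
every nonempty nbc-set $A$. The faces of codimension one show that $\mu$ takes
congruent values modulo $x$ on adjacent chambers, and hence on all chambers. So
$\mu$ is in the image of $h$ by Proposition \ref{image}.
\end{proof}

\end{document}
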